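\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\CRT}{\mathcal{T}_{\mathsf e}}
\newcommand{\Oout}{\Omega_{\mathrm{out}}}
\newcommand{\mk}{\mathfrak{m}_k}

\begin{document}
\title{A short proof of the graph limits of random $\Omega$-$k$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drmota, Jin and Stufler showed that a uniform labelled $\Omega$-$k$-tree on $n+k$ vertices, with distances multiplied by $kH_k\sigma_\Omega/(2\sqrt n)$, converges to the Continuum Random Tree. We give a short proof. The graph is built from an edge-coloured Galton--Watson tree. Given the tree, the colours on a path towards the root are independent and uniform, and graph distances are counted by a coupon collector. Since every edge of the tree is an edge of the graph, it suffices to apply the law of large numbers to a bounded number of paths. The same coding also gives the local limit.
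\end{abstract}

\maketitle

\noindent{\bf\small Keywords}: {\small $k$-trees, Continuum Random Tree, coupon collector, local convergence}

\section{Introduction and main results}\label{S:intro}

Fix an integer $k\ge1$. A \emph{$k$-tree} is a graph that can be grown from a $k$-clique by repeatedly choosing a $k$-clique and joining a new vertex to all of its vertices. As in \cite{GG}, the $k$-cliques are called \emph{fronts} and the $(k+1)$-cliques \emph{hedra}. Each step creates one hedron and $k$ fronts, so after $n$ steps there are $n+k$ vertices, $n$ hedra and $kn+1$ fronts. The following class was introduced by Drmota, Jin and Stufler \cite{DJS}.

\begin{definition}[$\Omega$-$k$-tree]
Let $\{0,1\}\subsetneq\Omega\subseteq\mathbb N_0$. A $k$-tree is an \emph{$\Omega$-$k$-tree} if each of its fronts lies in a number of hedra that is an element of $\Omega$.
\end{definition}

We write $\mathcal G_{n,k}$ for the set of $\Omega$-$k$-trees with vertex set $[n+k]=\{1,\dots,n+k\}$, and $\sG_{n,k}$ for a uniform element of it. Put
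\[
\Oout=\{i\ge0: i+1\in\Omega\},\qquad g=\gcd(\Oout).
\]
Two conventions, left implicit in the statements of \cite{DJS}, are necessary. First, $n$ tends to infinity along $n\equiv1 \pmod g$, since for other $n\ge1$ the set $\mathcal G_{n,k}$ is empty. Second, we exclude the single case $k=1$, $\Omega=\{0,1,2\}$. There $\sG_{n,k}$ is a path, so Theorem~\ref{T:crt} below fails and Theorem~\ref{T:local} is trivial.

The main theorem of \cite{DJS} identifies the Continuum Random Tree (CRT) $\CRT$ as the scaling limit of $\sG_{n,k}$.

\begin{theorem}\label{T:crt}
Let $H_k=1+1/2+\dots+1/k$, and let $\sigma_\Omega>0$ be the constant defined in \eqref{E:sigma}, which is $1$ for $\Omega=\mathbb N_0$. Then, in the Gromov--Hausdorff sense,
\[
\Big(\sG_{n,k},\ \frac{kH_k\sigma_\Omega}{2\sqrt n}\,d_{\sG_{n,k}}\Big)\xrightarrow{d}(\CRT,d_{\CRT}).
\]
\end{theorem}

The proof in \cite{DJS} uses singularity analysis to pass to a largest component, generates this component by a Boltzmann sampler, and cuts it into blocks according to the distance from a root vertex. It then constructs a size-biased enriched tree and controls all of its spines at once by a deviation inequality and tail bounds for the height. Later work treats unlabelled $k$-trees \cite{JS} and chordal graphs of bounded tree-width \cite{CS}. The latter paper contains the case $\Omega=\mathbb N_0$, and relies on two-type branching processes and deviation estimates.

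We code the graph by a tree with $k$ edge colours and replace the analysis of blocks and spines by two observations.
\begin{enumerate}
\item Permuting the colours at a single vertex does not change the law of the coded tree. So one may condition on the \emph{entire} uncoloured tree, and the colours along each ancestral line are exactly independent and uniform.
\item The coding tree is a subgraph of the $k$-tree. So it is enough to compare the two metrics on a net of the tree, which has bounded size by Aldous's theorem. The law of large numbers does this, and no rate of convergence is needed.
\end{enumerate}
Besides textbook probability, we use only Aldous's theorem and the classical asymptotics for the size of a critical Galton--Watson tree. No result of \cite{DJS} is used.

Several ingredients come from earlier work, although we prove them here. The coding is a form of the bijection of Darrasse and Soria \cite{DS}. Reading distances from a decomposition of words into coupon collector rounds is an idea of Albenque and Marckert \cite{AM}. They obtained the CRT limit for stack-triangulations, which are a rooted version of the case $k=3$, $\Omega=\{0,1,2\}$. Kolossv\'ary, Komj\'athy and V\'ag\'o \cite[Section~3]{KKV} developed this idea for Apollonian networks of any dimension, and our maps $f_a$ correspond to their cut operators. We remove the root by marking a leaf, as Berzunza Ojeda and Janson do for trees \cite[Section~8]{BJ}; a similar argument appears in \cite{CS}.

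The second theorem of \cite{DJS} follows from the same coding with little extra work.

\begin{theorem}\label{T:local}
Let $\sG^\circ_{n,k}$ be $\sG_{n,k}$ rooted at a uniformly chosen front. There is an infinite, locally finite, front-rooted random $\Omega$-$k$-tree $\sG_{\infty,k}$ such that $\sG_{n,k}^\circ\xrightarrow{d}\sG_{\infty,k}$ in the local weak sense.
\end{theorem}

For this we use Aldous's method of extended fringe subtrees \cite{AldF}, which Stufler \cite{Stu} applied to $k$-trees rooted at a random vertex.

Section~\ref{S:comb} sets up the coding and recalls the two notions of convergence. Theorem~\ref{T:crt} is proved in Section~\ref{S:crt} and Theorem~\ref{T:local} in Section~\ref{S:local}.

\section{Coloured trees and graph limits}\label{S:comb}

\subsection{A one-to-one correspondence}
A \emph{coloured tree} is a rooted tree $T$ in which every edge carries a colour from $[k]$; adjacent edges may have the same colour. Let $c_a(v)$ be the number of children joined to the vertex $v$ by an edge of colour $a$. We call $T$ \emph{admissible} if $c_a(v)\in\Oout$ for all $v$ and $a$. The subtree formed by $v$ and its descendants is denoted by $T_v$.

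Take a set $R=\{r_1,\dots,r_k\}$ of additional vertices. For $v\in T$ and $a\in[k]$, walk from $v$ towards the root and stop immediately after crossing an edge of colour $a$. Let $f_a(v)$ be the vertex reached, and put $f_a(v)=r_a$ if there is no such edge. Write
\[
F(v)=\{f_1(v),\dots,f_k(v)\},\qquad F_a(v)=\{v\}\cup F(v)\setminus\{f_a(v)\}.
\]
The graph $G(T)$ consists of a clique on $R$ and, for each $v\in T$, the $k$ edges from $v$ to $F(v)$. The parent of a non-root vertex $v$ belongs to $F(v)$, so $T$ is a subgraph of $G(T)$.

A \emph{leaf front} is a front that lies in exactly one hedron. If $T$ has vertex set $[n]$, we take $r_a=n+a$.

\begin{lemma}\label{L:bij}
The map $T\mapsto G(T)$ is a bijection from the admissible coloured trees on $[n]$ to the graphs in $\mathcal G_{n,k}$ that have $R$ as a leaf front. The other fronts of $G(T)$ are the $kn$ sets $F_a(v)$, and $F_a(v)$ lies in exactly $1+c_a(v)$ hedra.
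\end{lemma}

\begin{proof}
Let $T$ be any coloured tree on $[n]$. Its root $o$ has $F(o)=R$, and a child $w$ of $v$ of colour $a$ has $F(w)=F_a(v)$. Hence adding the vertices in order of height grows $G(T)$ from $R$ as a $k$-tree. The vertex $v$ creates the hedron $\{v\}\cup F(v)$ and the new fronts $F_1(v),\dots,F_k(v)$. Only the hedron of $o$ contains $R$, and the hedra containing $F_a(v)$ are those of $v$ and of its children of colour $a$. Thus $G(T)\in\mathcal G_{n,k}$ if and only if $T$ is admissible. The same description recovers $T$ from $G(T)$, one generation at a time.

For surjectivity, we note that a $k$-tree $G$ can be grown from any of its fronts $Q$. This follows by induction. Let $x$ be the last vertex of some construction of $G$, attached to the front $K$. If $x\notin Q$, grow $G-x$ from $Q$ and then add $x$. If $x\in Q$, extend $Q$ to the hedron $K\cup\{x\}$ and then grow $G-x$ from $K$.

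Now grow $G$ from its leaf front $R$. The first vertex becomes the root of $T$. Every later vertex $w$ is attached to a front other than $R$, hence to some $F_a(v)$, and we make $w$ a child of $v$ of colour $a$. Then $G=G(T)$.
\end{proof}

\subsection{The random coloured tree}
For $t>0$ consider the law
\[
\PP(\xi=i)=\frac{t^i}{i!\,\phi(t)}\quad(i\in\Oout),\qquad\text{where }\ \phi(t)=\sum_{i\in\Oout}\frac{t^i}{i!}.
\]
As $t$ runs through $(0,\infty)$, its mean increases continuously from $0$ to $\sup\Oout$, and $\sup\Oout>1/k$ by our second convention. We fix $t$ so that $\EE\xi=1/k$, and set
\begin{equation}\label{E:sigma}
\sigma_\Omega^2=k\operatorname{Var}\xi\in(0,\infty),\qquad p=\PP(\xi=0)>0.
\end{equation}
This is the constant $\sigma_\Omega$ of \cite{DJS}. For $\Omega=\mathbb N_0$ the variable $\xi$ is Poisson with mean $1/k$, so $\sigma_\Omega=1$.

Let $\xi_1,\dots,\xi_k$ be independent copies of $\xi$. Let $\sT$ be the branching tree in which the vectors $c(v)=(c_1(v),\dots,c_k(v))$ are independent copies of $(\xi_1,\dots,\xi_k)$, with siblings of the same colour ordered. Without its colours, $\sT$ is a Galton--Watson tree whose offspring law $\xi_1+\dots+\xi_k$ has mean $1$, variance $\sigma_\Omega^2$ and span $g$. In particular $\sT$ is almost surely finite, and by \cite[p.~105]{Kol}
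\begin{equation}\label{E:size}
\PP(|\sT|=n)\sim\frac{g}{\sigma_\Omega\sqrt{2\pi}}\,n^{-3/2}\qquad(n\equiv1 \bmod g).
\end{equation}

Let $\sT_n$ be $\sT$ conditioned on having $n$ vertices. An ordered admissible tree $T$ with $n$ vertices has probability
\[
\PP(\sT=T)=t^{n-1}\phi(t)^{-kn}\prod_{v,a}\frac1{c_a(v)!},
\]
while a labelled one can be ordered in $\prod_{v,a}c_a(v)!$ ways. So if we label $\sT_n$ uniformly at random and forget the order, we obtain a \emph{uniform} admissible tree on $[n]$. We use this labelled form until the end of Section~\ref{S:crt}, and write $\bar\sT_n$ for the labelled rooted tree without its colours.

\begin{lemma}\label{L:iid}
Conditionally on $\bar\sT_n$, the colours on the path from any given vertex to the root are independent and uniform on $[k]$.
\end{lemma}

\begin{proof}
Given $\bar\sT_n$, the colouring is uniform among the admissible ones. Group the edges by their parent endpoint. Admissibility is a separate condition on each group, so the groups are coloured independently. The condition is invariant under permutations of $[k]$, so each edge has a uniform colour. A path to the root contains at most one edge of each group.
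\end{proof}

\subsection{Reduction to the coloured tree}
Generate $\sT$ in depth-first order from an i.i.d.\ sequence of offspring vectors. If $|\sT|=n$, then exactly the first $n$ of them have been used. Hoeffding's inequality therefore gives, for every $\psi:\mathbb N_0^k\to[0,1]$ and $\varepsilon>0$,
\begin{equation}\label{E:hoeff}
\PP\Big(\Big|\frac1n\sum_{v\in\sT_n}\psi(c(v))-\EE\psi(\xi_1,\dots,\xi_k)\Big|>\varepsilon\Big)\le\frac{2e^{-2\varepsilon^2n}}{\PP(|\sT|=n)},
\end{equation}
which is exponentially small by \eqref{E:size}.

\begin{lemma}\label{L:root}
The total variation distance between $\sG_{n,k}$ and $G(\sT_n)$, viewed as unlabelled graphs, tends to zero.
\end{lemma}

\begin{proof}
Let $L(G)$ be the number of leaf fronts of $G\in\mathcal G_{n,k}$. The last vertex added lies in a leaf front, so $L(G)\ge1$. Let $\sG'$ be $G(\sT_n)$ relabelled by a uniform permutation of $[n+k]$. Exactly $k!\,n!\,L(G)$ permutations send $R$ to a leaf front of $G$, so by Lemma~\ref{L:bij} the probability $\PP(\sG'=G)$ is proportional to $L(G)$. Hence the uniform law has density $X_n/\EE X_n$ with respect to the law of $\sG'$, where $X_n=pkn/L(\sG')$.

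Again by Lemma~\ref{L:bij}, $L(\sG')=1+\#\{(v,a):c_a(v)=0\}$. Apply \eqref{E:hoeff} with $\psi$ the proportion of zero coordinates. It shows that $\PP(|X_n-1|>\varepsilon)$ is exponentially small for each $\varepsilon>0$. As $X_n\le kn$, we get $\EE|X_n-1|\to0$. So the density tends to $1$ in $L^1$.
\end{proof}

\subsection{Gromov--Hausdorff convergence and the CRT}
The Gromov--Hausdorff distance $d_{\mathrm{GH}}(X,Y)$ of two compact metric spaces is half the infimum, over all relations $\mathcal R\subseteq X\times Y$ that project onto both factors, of
\[
\sup\{|d_X(x,x')-d_Y(y,y')|:(x,y),(x',y')\in\mathcal R\}.
\]
It makes the set of isometry classes a Polish space. The CRT is the compact metric space obtained as the quotient of $[0,1]$ by the pseudo-metric $\mathsf e(x)+\mathsf e(y)-2\min_{[x,y]}\mathsf e$, for $x\le y$, where $\mathsf e$ is the normalized Brownian excursion. The next result is due to Aldous \cite[Theorem~23]{Ald}; for arbitrary span see \cite[Theorem~6.1]{LG} and \cite[Section~2]{PSW}.

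\begin{theorem}\label{T:aldous}
Consider an offspring law with mean $1$, variance $\sigma^2\in(0,\infty)$ and span $g$. The Galton--Watson tree conditioned on $n\equiv1\pmod g$ vertices, with distances multiplied by $\sigma/(2\sqrt n)$, converges in distribution to $\CRT$ with respect to $d_{\mathrm{GH}}$.
\end{theorem}

This applies to $\bar\sT_n$ with $\sigma=\sigma_\Omega$. It implies that
\begin{equation}\label{E:tight}
D_n/\sqrt n\quad\text{and}\quad N_n(\varepsilon)\quad\text{are tight for each fixed }\varepsilon>0,
\end{equation}
where $D_n$ is the diameter of $\bar\sT_n$ and $N_n(\varepsilon)$ is the least number of balls of radius $\varepsilon\sqrt n$ that cover it. Indeed, by Skorokhod's theorem we may assume almost sure convergence. Then the rescaled diameters converge. Moreover, if $d_{\mathrm{GH}}(X,Y)<\delta$ and $N$ balls of radius $\delta$ cover $Y$, then $N$ balls of radius $3\delta$ cover $X$, so the covering numbers stay bounded.

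\subsection{Local convergence}
For a graph $G$ with a root front, let $U_\ell(G)$ be the front-rooted subgraph induced by the vertices within distance $\ell$ of that front. Local weak convergence means that, for every $\ell\ge0$, the isomorphism class of $U_\ell$ converges in distribution.

\section{Proof of Theorem~\ref{T:crt}}\label{S:crt}

Cut a word over $[k]$ into consecutive \emph{rounds}, ending each round as soon as it contains all $k$ colours. Given a vertex $u$ of a coloured tree, apply this to the colours read from $u$ towards the root. Put $u^{(0)}=u$, and let $u^{(j)}$ be the vertex at which the $j$-th round ends, if there is one. By the definition of the maps $f_a$,
\begin{equation}\label{E:jump}
u^{(j+1)}\in F(u^{(j)})\subseteq T_{u^{(j+1)}}
\end{equation}
whenever $u^{(j+1)}$ exists. For $u\in T_z$, let $\kappa(u,z)$ be the number of rounds completed on the way from $u$ to $z$.

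\begin{lemma}\label{L:dist}
Let $T$ be a coloured tree and $G=G(T)$.
\begin{enumerate}
\item[(i)] If $u^{(j)}$ exists, then the ball of radius $j$ around $u$ in $G$ is contained in $T_{u^{(j)}}$.
\item[(ii)] If $z$ is the last common ancestor of $u,v\in T$, then
\[
0\le d_G(u,v)-\kappa(u,z)-\kappa(v,z)\le3.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $w\in T_x$, the vertex $f_a(w)$ either lies in $T_x$ or equals $f_a(x)$. All neighbours of $w$ outside $F(w)$ are descendants of $w$. So every neighbour of $T_x$ lies in $T_x\cup F(x)$, and the claim follows from \eqref{E:jump} by induction on $j$.

(ii) Let $j=\kappa(u,z)$. By \eqref{E:jump}, the vertices $u^{(0)},\dots,u^{(j)}$ form a path in $G$. Some colour $a$ does not occur between $u^{(j)}$ and $z$, so $f_a(u^{(j)})=f_a(z)$. Thus $u$ is within distance $\kappa(u,z)+1$ of the clique $F(z)$. The same argument applies to $v$, and the upper bound follows.

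Let $A$ be the set of vertices of $G$ that are not proper descendants of $z$. No edge of $G$ joins the subtrees of two different children of $z$, so every path from $u$ to $v$ meets $A$. If $j\ge1$, then $u^{(j-1)}$ is a proper descendant of $z$, and by (i) the ball of radius $j-1$ around $u$ misses $A$. Hence $d_G(u,A)\ge\kappa(u,z)$, and likewise $d_G(v,A)\ge\kappa(v,z)$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:crt}]
In a sequence of independent uniform colours, the lengths of the rounds are i.i.d.\ with the coupon collector mean
\[
\mk=\frac kk+\frac k{k-1}+\dots+\frac k1=kH_k.
\]
Let $\kappa_m$ be the number of rounds completed within the first $m$ letters. By the law of large numbers, $\kappa_m/m\to1/\mk$ almost surely, and also in $L^1$ because $\kappa_m\le m$. Hence the non-decreasing function
\[
b(h)=\max_{m\le h}\EE|\mk\kappa_m-m|
\]
satisfies $b(h)=o(h)$ as $h\to\infty$.

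For $u,v\in\sT_n$ put $\Delta(u,v)=|\mk\, d_{G(\sT_n)}(u,v)-d_{\sT_n}(u,v)|$. Splitting the tree path from $u$ to $v$ at the last common ancestor, we get from Lemmas~\ref{L:iid} and~\ref{L:dist}(ii) that
\[
\EE[\Delta(u,v)\mid\bar\sT_n]\le2b(D_n)+3\mk.
\]

Fix $\varepsilon>0$. Choose, as a function of $\bar\sT_n$ alone, a set $S$ of $N_n(\varepsilon)$ vertices such that every vertex is within tree distance $\varepsilon\sqrt n$ of $S$. Since $\sT_n$ is a subgraph of $G(\sT_n)$, we have $d_{G(\sT_n)}\le d_{\sT_n}$. So moving $u$ and $v$ to nearest points of $S$ changes $\Delta(u,v)$ by at most $2(\mk+1)\varepsilon\sqrt n$. Bounding the maximum over $S\times S$ by the sum, we obtain
\[
\EE\Big[\frac{\max_{u,v}\Delta(u,v)}{\sqrt n}\ \Big|\ \bar\sT_n\Big]\le N_n(\varepsilon)^2\,\frac{2b(D_n)+3\mk}{\sqrt n}+2(\mk+1)\varepsilon.
\]
By \eqref{E:tight} and $b(h)=o(h)$, the first term on the right tends to $0$ in probability. As $\varepsilon$ is arbitrary, so does the left side. The conditional Markov inequality now shows that $\max\Delta/\sqrt n\to0$ in probability.

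The remaining $k$ vertices of $G(\sT_n)$ are adjacent to the root of $\sT_n$. Therefore
\[
d_{\mathrm{GH}}\Big(\frac{\mk}{\sqrt n}\,G(\sT_n),\ \frac1{\sqrt n}\,\bar\sT_n\Big)\le\frac{\frac12\max\Delta+\mk}{\sqrt n}\xrightarrow{p}0.
\]
Theorem~\ref{T:aldous} gives $\frac{\mk\sigma_\Omega}{2\sqrt n}G(\sT_n)\xrightarrow{d}\CRT$, and by Lemma~\ref{L:root} the same holds for $\sG_{n,k}$.
\end{proof}

\section{Proof of Theorem~\ref{T:local}}\label{S:local}

In this section siblings of the same colour are ordered again. We first construct a coloured tree $\sT_\infty$ with an infinite line of ancestors $s_0,s_1,s_2,\dots$, making all choices independently. The subtree at $s_0$ is a copy of $\sT$. For $i\ge1$, the vertex $s_i$ has offspring vector $(c_1,\dots,c_k)$ with probability $(c_1+\dots+c_k)\prod_a\PP(\xi=c_a)$. One of its children, chosen uniformly, is $s_{i-1}$, and the others are the roots of copies of $\sT$. The factor $c_1+\dots+c_k$ cancels against the uniform choice. So for every finite tree $T$ with a vertex $x$ at height $h$,
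\begin{equation}\label{E:sin}
\PP\big(((\sT_\infty)_{s_h},s_0)=(T,x)\big)=\PP(\sT=T).
\end{equation}

By symmetry, the colours along $s_0,s_1,\dots$ are independent and uniform. Almost surely, then, each colour occurs infinitely often and all $f_a(v)$ are vertices of $\sT_\infty$. We define $\sG_{\infty,k}$ by joining each $v\in\sT_\infty$ to $F(v)$, and root it at $F_{\mathsf a}(s_0)$ for an independent uniform colour $\mathsf a$.

Each $F(v)$ is a clique, because $f_b(f_a(v))=f_b(v)$ whenever $f_b(v)$ is a proper ancestor of $f_a(v)$. Hence $\sG_{\infty,k}$ is the increasing union of the $k$-trees $G((\sT_\infty)_{s_h})$, with $F(s_h)$ in the role of $R$. By Lemma~\ref{L:bij} it is an infinite $\Omega$-$k$-tree. Lemma~\ref{L:dist}(i) holds for it with the same proof. Since every vertex of $\sT_\infty$ has finitely many descendants, $\sG_{\infty,k}$ is locally finite.

\begin{lemma}\label{L:fringe}
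Fix $h\ge0$. Let $u$ be a uniform vertex of $\sT_n$ and $z$ its $h$-th ancestor. Then $z$ exists with probability tending to $1$, and $((\sT_n)_z,u)$ converges in total variation to $((\sT_\infty)_{s_h},s_0)$.
\end{lemma}

\begin{proof}
Fix a finite admissible tree $T$ with a vertex $x$ at height $h$, and put $n'=n-|T|+1$, so that $n'\equiv1\pmod g$. Each vertex of $\sT_n$ whose subtree equals $T$ accounts for exactly one choice of $u$ with $((\sT_n)_z,u)=(T,x)$. Pruning this subtree down to its root is a bijection onto the trees with $n'$ vertices and a marked leaf. It multiplies the probability of the tree under the law of $\sT$ by $p^k/\PP(\sT=T)$. Hence
\[
\PP\big(((\sT_n)_z,u)=(T,x)\big)=\PP(\sT=T)\cdot\frac{\EE[\#\text{ leaves of }\sT_{n'}]}{p^kn}\cdot\frac{\PP(|\sT|=n')}{\PP(|\sT|=n)}.
\]
The first fraction tends to $1$ by \eqref{E:hoeff}, with $\psi$ the indicator of the zero vector, and the second by \eqref{E:size}. By \eqref{E:sin} the limits sum to $1$ over all pairs $(T,x)$, which gives both claims.
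\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
By Lemmas~\ref{L:bij} and~\ref{L:root}, we may replace $\sG^\circ_{n,k}$ by $G(\sT_n)$ rooted at $F_{\mathsf a}(u)$, where the vertex $u$ and the colour $\mathsf a$ are independent and uniform. This ignores only the front $R$, which is chosen with probability $1/(kn+1)$.

Fix $\ell$ and $h$. By Lemma~\ref{L:fringe} we can couple $((\sT_n)_z,u)$ and $((\sT_\infty)_{s_h},s_0)$ so that they agree with probability $1-o(1)$, and we use the same $\mathsf a$ for both. Suppose that they agree and that $\kappa(s_0,s_h)\ge\ell+1$. The root front lies within distance $1$ of the marked vertex. By Lemma~\ref{L:dist}(i), both neighbourhoods $U_\ell$ are therefore contained in the common subtree. The edges between vertices of this subtree are determined by its colours, so the two neighbourhoods coincide. It follows that
\[
\limsup_{n\to\infty}d_{\mathrm{TV}}\big(U_\ell(\sG^\circ_{n,k}),\,U_\ell(\sG_{\infty,k})\big)\le\PP(\kappa_h\le\ell).
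\]
The right side tends to $0$ as $h\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Albenque and J.-F. Marckert, Some families of increasing planar maps, \emph{Electron. J. Probab.} 13 (2008), 1624--1671.

\bibitem{AldF} D. Aldous, Asymptotic fringe distributions for general families of random trees, \emph{Ann. Appl. Probab.} 1 (1991), 228--266.

\bibitem{Ald} D. Aldous, The continuum random tree III, \emph{Ann. Probab.} 21 (1993), 248--289.

\bibitem{BJ} G. Berzunza Ojeda and S. Janson, The distance profile of rooted and unrooted simply generated trees, arXiv:2009.00572.

\bibitem{CS} J. Castellv\'i and B. Stufler, Limits of chordal graphs with bounded tree-width, arXiv:2310.20423.

\bibitem{DS} A. Darrasse and M. Soria, Limiting distribution for distances in $k$-trees, in \emph{Combinatorial Algorithms}, Lecture Notes in Comput. Sci. 5874, Springer, 2009, 170--182.

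\bibitem{DJS} M. Drmota, E. Y. Jin and B. Stufler, Graph limits of random graphs from a subset of connected $k$-trees, arXiv:1605.05191.

\bibitem{GG} A. Gainer-Dewar and I. M. Gessel, Counting unlabeled $k$-trees, \emph{J. Combin. Theory Ser. A} 126 (2014), 177--193.

\bibitem{JS} E. Y. Jin and B. Stufler, Graph limits of random unlabelled $k$-trees, arXiv:1801.10097.

\bibitem{Kol} V. F. Kolchin, \emph{Random Mappings}, Optimization Software, New York, 1986.

\bibitem{KKV} I. Kolossv\'ary, J. Komj\'athy and L. V\'ag\'o, Degrees and distances in random and evolving Apollonian networks, arXiv:1310.3864.

\bibitem{LG} J.-F. Le Gall, It\^o's excursion theory and random trees, \emph{Stochastic Process. Appl.} 120 (2010), 721--749.

\bibitem{PSW} K. Panagiotou, B. Stufler and K. Weller, Scaling limits of random graphs from subcritical classes, \emph{Ann. Probab.} 44 (2016), 3291--3334; arXiv:1411.1865.

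\bibitem{Stu} B. Stufler, Limits of random tree-like discrete structures, \emph{Probab. Surv.} 17 (2020), 318--477.

\end{thebibliography}
\end{document}
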